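\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\Prob{\mathbb P}\def\M{\mathbb M}
\def\bP{\mathbf P}\def\bE{\mathbf E}\def\bp{\mathbf p}\def\bq{\mathbf q}
\def\bw{\mathbf w}\def\be{\mathbf e}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cQ{\mathcal Q}\def\cR{\mathcal R}
\def\cS{\mathcal S}\def\cX{\mathcal X}\def\cZ{\mathcal Z}
\def\fN{\mathfrak N}\def\fn{\mathfrak n}\def\fs{\mathfrak s}\def\fm{\mathfrak m}
\def\dist{\operatorname{dist}}

\begin{document}

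\title[Sharp error terms in the CLT.]{Sharp error terms in the Central Limit Theorem without Cram\'er's condition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For sums of independent identically distributed random variables we give two-sided bounds for the error of the Edgeworth expansion, and deduce a necessary and sufficient condition for the expansion of any given order to be valid. For distributions with $d+1$ atoms we find the exact almost sure rate, and an asymptotic formula for the error which is uniform in the argument and holds for all parameters. The formula yields a limit law for the Kolmogorov distance and extends the limit theorem of Dolgopyat and Fernando to fixed probabilities.
\end{abstract}

\maketitle

\section{Introduction.}

Let $X_1,X_2,\dots$ be independent copies of a random variable $X$ with $\E X=0$, $\E X^2=\sigma^2>0$ and characteristic function $\phi$. Put $S_n=X_1+\dots+X_n$ and
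$$F_n(z)=\Prob\left(\frac{S_n}{\sigma\sqrt n}\le z\right).$$
Then $F_n$ tends to the standard normal distribution function $\fN$, whose density we denote by $\fn$. If $\E|X|^{r+2}<\infty$, this approximation can be refined by the Edgeworth series
$$\cE_r(z)=\fN(z)+\fn(z)\sum_{k=1}^r\frac{P_k(z)}{n^{k/2}},$$
where the polynomials $P_k$ are determined by the moments of $X$ (see \cite[Chapter XVI]{Fel}). The order $r$ expansion is called valid if $F_n-\cE_r=o(n^{-r/2})$. For $r=1$ this happens exactly when $X$ is non-lattice \cite{Es}. For $r\ge2$ Cram\'er's condition $\limsup_{s\to\infty}|\phi(s)|<1$ is sufficient, but it excludes all discrete distributions.

Dolgopyat and Fernando \cite{DF} studied distributions with $d+1$ atoms, $d\ge2$. They showed that for almost all atoms the error is $O(n^{\eps-d/2})$. Their main theorem states that if $z$ is fixed, and the atoms and their probabilities are random with a joint density, then $n^{d/2}(F_n(z)-\cE_d(z))$, suitably normalized, converges in law. We obtain the optimal form of the first result. We replace the second by a deterministic formula, valid for all parameters and for all $z$ at once, from which stronger limit theorems follow.

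We begin with arbitrary distributions. Let
$$\Delta_{n,r}=\sup_z|F_n(z)-\cE_r(z)|,\qquad \rho(t)=\sup_{s\ge1}\frac{|\phi(s)|^t}{s}.$$

\begin{theorem}\label{ThTwo}
Let $r\ge1$ and $\E|X|^{r+2}<\infty$. There are $c,C>0$ such that
$$c\,\frac{\rho(n)}{\sqrt n}-Ce^{-cn}\ \le\ \Delta_{n,r}\ \le\ C\,\frac{\rho(n/6)}{\sqrt n}+o(n^{-r/2}).$$
If $\E|X|^{r+3}<\infty$ then the last term can be replaced by $O(n^{-(r+1)/2})$.
\end{theorem}

The upper bound becomes false if $n/6$ is replaced by $n$ (Proposition \ref{PrLoss}). We do not know the best constant for general $X$, but its value is irrelevant for the next result.

\begin{theorem}\label{ThCrit}
$(a)$ Let $r\ge2$ and $\E|X|^{r+2}<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Delta_{n,r}=o(n^{-r/2})$;
\item[(ii)] $F_n(z)-\cE_r(z)=o(n^{-r/2})$ for each $z$ in some open interval;
\item[(iii)] $s^{2/(r-1)}(1-|\phi(s)|)\to\infty$ as $s\to\infty$.
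\end{itemize}
$(b)$ Let $r\ge1$, $\E|X|^{r+3}<\infty$ and $0<\alpha\le r/2$. Then $\Delta_{n,r}=O(n^{-\frac12-\alpha})$ if and only if $\liminf_{s\to\infty}s^{1/\alpha}(1-|\phi(s)|)>0$.
\end{theorem}

Polynomial lower bounds on $1-|\phi|$ appear as sufficient conditions in \cite{AP,DF}, and \cite{BR} gives a criterion in terms of the functions $F_n$ themselves. The closest result is due to Bobkov \cite{Bo}, who proved the equivalence in (b) up to powers of logarithms. For $X=\pm1\pm\vartheta$, with independent symmetric signs and badly approximable $\vartheta$, he obtained $\sup|F_n-\fN|=O(n^{-1}\sqrt{\ln n})$, and he left open whether this can be improved for even one $\vartheta$. Here $\cE_1=\fN$ and $1-|\phi(\pi s)|\asymp\|s\|^2+\|\vartheta s\|^2$, where $\|\cdot\|$ denotes the distance to the nearest integer point. So by (b) the rate is $O(1/n)$ precisely when $\vartheta$ is badly approximable.

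\subsection*{Distributions with $d+1$ atoms}
Now let $X$ take distinct values $a_0,\dots,a_d$ with positive probabilities $\bp=(p_0,\dots,p_d)$, where $d\ge2$. After relabeling and rescaling we may assume that $a_d-a_0=1$. Put
$$\gamma=(a_1-a_0,\dots,a_{d-1}-a_0),\qquad b=(\gamma,1),\qquad \bq=(p_1,\dots,p_d).$$
Since $a_0=-b\cdot\bq$, the distribution of $X$ is determined by $\bp$ and $\gamma\in\R^{d-1}$. We write $\Delta_n=\Delta_{n,d}$. The function $F_n$ has a jump of size at least $cn^{-d/2}$, so $\Delta_n\ge cn^{-d/2}$ for all parameters.

\begin{theorem}\label{ThRate}
Fix $\bp$.

$(a)$ Let $\beta\ge\frac1{d-1}$. Then $\Delta_n=O(n^{-\frac12-\frac1{2\beta}})$ if and only if $\inf_{k\ge1}k^\beta\|k\gamma\|>0$. In particular, $\Delta_n\asymp n^{-d/2}$ if and only if $\gamma$ is badly approximable.

$(b)$ Let $h$ be positive and non-decreasing. For almost every $\gamma$,
$$\limsup_{n\to\infty}\frac{n^{d/2}\Delta_n}{h(n)}=\begin{cases}0&\text{if }\sum_n\frac1{nh(n)}<\infty,\\ \infty&\text{otherwise.}\end{cases}$$
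\end{theorem}

Part (a) adds the endpoint and the converse to \cite[Theorem 1]{DF}. By part (b), for almost every $\gamma$ the error is $O(n^{-d/2}\ln n\,(\ln\ln n)^{1+\eps})$, and this fails for $\eps=0$.

Next we describe the error itself. For $v\in\R^d$ let $v'$ be the vector of its first $d-1$ coordinates. Let $\Sigma=\operatorname{diag}(\bq)-\bq\bq^T$, so that $\sigma^2=b\cdot\Sigma b$. Let $B$ be the upper left $(d-1)\times(d-1)$ block of $\Sigma-\sigma^{-2}\Sigma bb^T\Sigma$, and let $g_n$ be the centered Gaussian density on $\R^{d-1}$ with covariance $nB$. With $\fs(t)=\frac12-\{t\}$, define for $\xi\in\R^d$
$$\cS_n(\xi)=\sum_{m\in\Z^{d-1}}g_n(m-\xi')\,\fs(b\cdot\xi-\gamma\cdot m),\qquad \xi_n(z)=n\bq+z\sqrt n\,\frac{\Sigma b}{\sigma}.$$

\begin{theorem}\label{ThForm}
For every $\bp$ and $\gamma$ there is $C$ such that for all $n\ge2$
$$\sup_z\left|F_n(z)-\cE_d(z)-\frac{\fn(z)}{\sigma\sqrt n}\,\cS_n(\xi_n(z))\right|\le C\,\frac{(\ln n)^{2+d/2}}{\sqrt n}\,\Delta_n.$$
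\end{theorem}

No Diophantine condition is imposed, and the remainder is small relative to the true error. For two atoms the main term reduces to Esseen's sawtooth correction \cite{Es}. See \cite{DH} for related corrections for sums of lattice sample means.

\subsection*{The random variables $\cX$ and $\cK$}
Let $\M$ be the space of pairs $(\cL,\chi)$, where $\cL\subset\R^d$ is a unimodular lattice and $\chi:\cL\to\R/\Z$ is a homomorphism. We give $\M$ its Haar probability measure $\mu$: the lattice is Haar distributed, and $\chi$ is uniform given $\cL$. Write vectors as $\bw=(y,x)\in\R\times\R^{d-1}$ and set
$$\cX(\cL,\chi)=\sum_{\bw\in\cL\setminus\{0\}}\frac{\sin2\pi\chi(\bw)}{y}\,e^{-|x|^2},\qquad \cK(\cL)=\operatorname*{ess\,sup}_{\chi}|\cX(\cL,\chi)|.$$
For almost every $\cL$ the series converges in $L^2(d\chi)$ (see Section \ref{ScLaw}), and $\cX$ is the limit variable of \cite{DF}. The normalizing factor turns out to be independent of the atoms:
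$$\Lambda=\frac{2^{(d-1)/2}}{(2\pi)^{d+1/2}\sqrt{p_0p_1\cdots p_d}}.$$
In the next two theorems $\bp$ is \emph{fixed}, and $\gamma$ has an absolutely continuous distribution $\bP$. Convergence in law is denoted by $\Rightarrow$.

\begin{theorem}\label{ThSup}
The variable $\cK$ is almost surely finite, $\mu(\cK>u)\asymp1/u$ as $u\to\infty$, and
$$\frac{n^{d/2}}{\Lambda}\,\sup_z|F_n(z)-\cE_d(z)|\Rightarrow\cK.$$
\end{theorem}

\begin{theorem}\label{ThPoint}
$(a)$ For each $z\ne0$,
\begin{equation}\label{Point}
e^{z^2/2}\,\frac{n^{d/2}}{\Lambda}\,[F_n(z)-\cE_d(z)]\Rightarrow\cX.
\end{equation}
For $z=0$ the same holds along every sequence of integers $n$ such that
\begin{equation}\label{Cond}
n^{(d-1)/2}\,\|jn\bq\|\to\infty\quad\text{for each }j\ge1.
\end{equation}
$(b)$ Let $z=0$ and let $\bP$ have a bounded compactly supported density. Then \eqref{Point} holds along the full sequence if and only if $n^{(d-1)/2}\|n\bq\|\to\infty$.
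\end{theorem}

The last condition holds for almost every $\bp$ if $d\ge3$, by the Borel--Cantelli Lemma. It holds for no $\bp$ if $d=2$, by Dirichlet's theorem. Theorem 2 of \cite{DF} follows from (a) by conditioning on $\bp$. Indeed, $\cX$ is symmetric, and if $\bq$ has a density then \eqref{Cond} holds in probability, hence almost surely along a subsequence of any given sequence.

As in \cite{DF}, the error is produced by resonances, that is, by peaks where $|\phi|$ is close to $1$. The logarithms disappear from Theorem \ref{ThTwo} because the difference of two resonances is again nearly resonant. So if there is no strong resonance at low frequency, then the resonances are sparse at all frequencies.

Theorems \ref{ThTwo} and \ref{ThCrit} are proved in Section \ref{ScGen}, Theorem \ref{ThRate} in Section \ref{ScDio}, and Theorem \ref{ThForm} in Section \ref{ScForm}. Section \ref{ScHom} contains the equidistribution result from which Theorems \ref{ThSup} and \ref{ThPoint}(a) are derived in Section \ref{ScLaw}. Section \ref{ScSharp} treats Theorem \ref{ThPoint}(b) and the sharpness of Theorem \ref{ThTwo}.

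Throughout, $\tau=\sigma\sqrt n$, $\psi=1-|\phi|$ and $e(t)=e^{2\pi it}$, and $n$ is large. Positive constants $c,C$ may depend on the distribution of $X$ and vary between occurrences.

\section{Edgeworth expansion for general distributions.}\label{ScGen}

Let $\hat\cE_r(t)=\int e^{itz}d\cE_r(z)$, so that $|\hat\cE_r(t)|\le Ce^{-t^2/4}$. We use two facts from \cite[Sections XVI.2--4]{Fel}. The first is Esseen's inequality: for $T>0$,
\begin{equation}\label{Esseen}
\Delta_{n,r}\le\frac1\pi\int_{-T}^T\left|\frac{\phi^n(s)-\hat\cE_r(\tau s)}{s}\right|ds+\frac{C}{T\sqrt n}.
\end{equation}
The second is that for all small $\delta>0$
\begin{equation}\label{Central}
\int_{-\delta}^\delta\left|\frac{\phi^n(s)-\hat\cE_r(\tau s)}{s}\right|ds=o(n^{-r/2}),
\end{equation}
with $O(n^{-(r+1)/2})$ on the right if $\E|X|^{r+3}<\infty$.

\subsection{Resonances.}
Since $\sqrt{2\psi(s)}=\min_\theta\|e^{isX}-e^{i\theta}\|_{L^2}$, the triangle inequality gives
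\begin{equation}\label{Tri}
\sqrt{\psi(s-s')}\le\sqrt{\psi(s)}+\sqrt{\psi(s')}.
\end{equation}

\begin{lemma}\label{LmLocal}
For each small $\delta>0$ there is $\eps_0>0$ with the following property. If $\psi(s)\le\eps_0$, then on $[s-3\delta,s+3\delta]$ we have $\phi\neq0$ and $|(\ln\phi)''+\sigma^2|\le\sigma^2/2$, and $|\phi|$ has a local maximum $\bar s$ with $|\bar s-s|<\delta$. Moreover, $(\ln\phi)''(s+u)\to-\sigma^2$ as $\psi(s)\to0$ and $u\to0$.
\end{lemma}

\begin{proof}
Let $\theta=\arg\phi(s)$. For $j=0,1,2$,
$$\sup_u|e^{-i\theta}\phi^{(j)}(s+u)-\phi^{(j)}(u)|\le\E\left(|X|^j\,|e^{isX}-e^{i\theta}|\right).$$
The last factor is bounded and has $L^2$ norm $\sqrt{2\psi(s)}$, so the right side tends to $0$ with $\psi(s)$. As $(\ln\phi)''(0)=-\sigma^2$, the claims about $(\ln\phi)''$ follow. Also $|\phi(s\pm\delta)|\to|\phi(\delta)|<1$. Hence $|\phi(s\pm\delta)|<|\phi(s)|$ for small $\eps_0$, which gives $\bar s$.
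\end{proof}

Fix $\delta\le1/4$ for which \eqref{Central} and the lemma hold. A local maximum of $|\phi|$ at which $\psi\le\eps_0$ will be called a \emph{resonance}. By strict concavity of $\ln|\phi|$, distinct resonances are more than $3\delta$ apart, and in the situation of the lemma
\begin{equation}\label{Peak}
|\phi(s)|\le|\phi(\bar s)|\,e^{-\sigma^2(s-\bar s)^2/4}.
\end{equation}
At a resonance $(\ln\phi)'(\bar s)=i\fm$ with $\fm$ real.

\subsection{Proof of Theorem \ref{ThTwo}.}
\emph{Lower bound.} Let $s\ge1$. If $\psi(s)>\eps_0$ then $|\phi(s)|^n\le e^{-\eps_0n}$. Otherwise take $\bar s\in[1/2,2s]$ from Lemma \ref{LmLocal}. For $|u|\le1$,
$$\phi^n(\bar s+u/\tau)=\phi^n(\bar s)\,e^{in\fm u/\tau+\zeta(u)},\qquad|\zeta(u)|\le3/4,$$
so that $\operatorname{Re}e^{\zeta(u)}\ge c$. Fix a probability density $v\in C_c^\infty(-1,1)$ and put
$$f(z)=\int e^{i(\tau\bar s+u)z}\,e^{-in\fm u/\tau}\,v(u)\,du.$$
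Then $|\int f\,dF_n|\ge c|\phi(\bar s)|^n\ge c|\phi(s)|^n$ and $|\int f\,d\cE_r|\le Ce^{-cn}$. The function $f$ is $e^{i\tau\bar sz}$ times a translate of a fixed Schwartz function, so $\int|f'|\le C\tau s$. Integration by parts gives $c|\phi(s)|^n\le C\tau s\,\Delta_{n,r}+Ce^{-cn}$, as required.

\emph{Upper bound.} If $X$ is lattice then $\rho\ge c$, and the Berry--Esseen theorem suffices. Otherwise decrease $\eps_0$ so that $\psi>4\eps_0$ on $[\delta,1]$ and $1-4x\ge(1-x)^5$ for $0\le x\le\eps_0$. We apply \eqref{Esseen} with
$$1/T=\rho(n/6)+n^{-r}.$$
The range $|s|\le\delta$ is covered by \eqref{Central}. In the remaining range the contributions of $\hat\cE_r$ and of $\{\psi>\eps_0\}$ are exponentially small. By \eqref{Peak} the rest of the integral is at most $Cn^{-1/2}\sum_{s\in\cR}|\phi(s)|^n/s$, where $\cR$ is the set of resonances in $[1,2T]$. It remains to prove that
\begin{equation}\label{ResSum}
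\sum_{s\in\cR}\frac{|\phi(s)|^n}{s}\le\frac CT.
\end{equation}
For $j\ge0$ let $\cR_j=\{s\in\cR:e^{-j-1}<|\phi(s)|^n\le e^{-j}\}$. Take distinct $s,s'\in\cR_j\cup\{0\}$ and let $x=\max(\psi(s),\psi(s'))$. By \eqref{Tri}, $\psi(s-s')\le4x\le4\eps_0$. Since $|s-s'|>\delta$, this forces $|s-s'|>1$. Therefore
$$\frac{|s-s'|}{T}\ge|s-s'|\,\rho(n/6)\ge|\phi(s-s')|^{n/6}\ge(1-x)^{5n/6}\ge e^{-5(j+1)/6}.$$
So the $i$th element of $\cR_j$ is at least $iTe^{-5(j+1)/6}$, and $\cR_j$ has at most $2e^{5(j+1)/6}$ elements. It contributes at most $C(j+1)e^{-j/6}/T$ to \eqref{ResSum}, and we can sum over $j$. \qed

\begin{remark}
Inequalities like \eqref{Tri} are the basis of Hal\'asz's method for concentration functions \cite{Ha}. For random walks on the circle with Diophantine steps, sharp rates without logarithms were obtained by Su, by Hensley and Su, and by Berkes and Borda; see \cite{HS,BB} and the references there.
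\end{remark}

\subsection{Proof of Theorem \ref{ThCrit}.}
In part (a) put $\alpha=(r-1)/2$. Each of the two conditions on $\phi$ implies that $X$ is non-lattice, so $\psi$ is bounded below on compact subsets of $[1,\infty)$. Also
$$t^\alpha|\phi(s)|^t/s\le t^\alpha e^{-t\psi(s)}/s\le C/(s\psi(s)^\alpha).$$
Hence (iii) gives $\rho(t)=o(t^{-\alpha})$, and the condition in (b) gives $\rho(t)=O(t^{-\alpha})$. By Theorem \ref{ThTwo}, this proves that (iii) implies (i), and it proves sufficiency in (b).

Conversely, if $\Delta_{n,r}=O(n^{-1/2-\alpha})$ then $\rho(n)\le Cn^{-\alpha}$. For large $s$ take $n=\lceil(2Cs)^{1/\alpha}\rceil$. Then $1-n\psi(s)\le|\phi(s)|^n\le1/2$, so $\psi(s)\ge cs^{-1/\alpha}$. This proves (b).

Clearly (i) implies (ii). Suppose that (ii) holds on a compact interval $J$ but (iii) fails. By Lemma \ref{LmLocal} there are resonances $s\to\infty$ with $\psi(s)=O(s^{-1/\alpha})$. Put $n=\lceil s^{1/\alpha}\rceil$. Then $\psi(s)=O(1/n)$ and $|\phi(s)|^n\ge c_0>0$. With $\theta=\arg\phi(s)$, the identity $\E X=0$ and H\"older's inequality give
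$$|\fm\,\phi(s)|=\left|\E\big[X(1-\cos(sX-\theta))\big]\right|\le C\|X\|_{L^3}\,\psi(s)^{2/3}.$$
Thus $\sqrt n\,\fm\to0$. By Lemma \ref{LmLocal}, $\phi^n(s+u/\tau)/\phi^n(s)\to e^{-u^2/2}$ for each $u$, and this ratio is bounded by $1/c_0$.

Let $\eps>0$. By Baire's theorem and right continuity, there is an open interval $I\subset J$ on which $|F_n-\cE_r|\le\eps n^{-r/2}$ for all large $n$. Take a probability density $f\in C_c^\infty(I)$. Fourier inversion for $f$ and dominated convergence give
$$\int f(z)e^{i\tau sz}\,dF_n(z)=\phi^n(s)\int f\fn\,dz+o(1),$$
while the same integral against $d\cE_r$ tends to $0$. Integrating by parts, we see that the difference of the two integrals is at most $\eps n^{-r/2}(\tau s+\int|f'|)\le\eps\sigma+o(1)$. Hence $c_0\min_J\fn\le\eps\sigma$, which is false for small $\eps$. \qed

\section{Diophantine conditions.}\label{ScDio}

From now on $X$ has $d+1$ atoms. Since $1-|\phi(s)|^2=2\sum_{i<j}p_ip_j(1-\cos s(a_i-a_j))$, we have
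\begin{equation}\label{PsiDist}
\psi(s)\asymp\dist(sb,2\pi\Z^d)^2.
\end{equation}
In particular $\psi\ge c$ on $[1,\pi]$, and
\begin{equation}\label{PsiK}
\psi(2\pi k)\le C\|k\gamma\|^2,\qquad\psi(s)\ge c\|k\gamma\|^2\quad\text{if }|s-2\pi k|\le\pi.
\end{equation}
Together with Theorem \ref{ThCrit}(b), applied with $r=d$ and $\alpha=1/(2\beta)$, this proves Theorem \ref{ThRate}(a). Moreover, Theorem \ref{ThTwo} and the bound $\Delta_n\ge cn^{-d/2}$ give
\begin{equation}\label{Both}
\Delta_n\ge c\,\frac{\rho(n)}{\sqrt n},\qquad n^{d/2}\Delta_n\le C(1+V_n(c)),
\end{equation}
where $V_n(c)=n^{(d-1)/2}\sup_{k\ge1}k^{-1}e^{-cn\|k\gamma\|^2}$.

For $\ell=(l,k)\in\Z^{d-1}\times\Z$ put $\eta_\ell=k\gamma-l$ and $\bw_\ell^0=(kn^{-(d-1)/2},\sqrt n\,\eta_\ell)$.

\begin{lemma}\label{LmMean}
Suppose that $\gamma$ has a bounded compactly supported density, and that $f(y,x)\ge0$ is a non-increasing function of $|y|$ and of $|x|$. Then $\bE\sum_{\ell:\,k\ne0}f(\bw_\ell^0)\le C\int f$, where $C$ depends only on the density.
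\end{lemma}

\begin{proof}
The density of $k\gamma$ modulo $\Z^{d-1}$ is bounded uniformly in $k\neq0$. So the expectation is at most $C\sum_{k\ne0}n^{-(d-1)/2}\int f(kn^{-(d-1)/2},x)\,dx\le C\int f$.
\end{proof}

Taking for $f$ the indicator of $\{|y|<e^{-c|x|^2}/u\}$ we get
\begin{equation}\label{VTail}
\bP(V_n(c)>u)\le C_c/u.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThRate}(b)]
If the series converges then so does $\sum_j1/h(2^j)$. By \eqref{VTail} and the Borel--Cantelli Lemma, for almost every $\gamma$ and all rational $c>0$ we have $V_{2^j}(c)=o(h(2^j))$. Since $V_n(c)\le2^{(d-1)/2}V_{2^j}(c)$ for $2^j\le n<2^{j+1}$, the claim follows from \eqref{Both}.

For the other case we use Khintchine's theorem \cite[Chapter III]{Sc}: if $f$ is non-increasing, then for almost every $\gamma$ the inequality $\|k\gamma\|^{d-1}<f(k)$ has finitely or infinitely many solutions according as $\sum f(k)$ converges or diverges. Now $\sum1/(kh(k^3))=\infty$. So, given $\eps\in(0,1)$, for almost every $\gamma$ there are infinitely many $k$ with
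$$\|k\gamma\|^{d-1}<\frac{\eps}{kh(k^3)}.$$
All but finitely many of them satisfy $h(k^3)\le k^{1/3}$, because $\sum k^{-4/3}<\infty$. For large such $k$ the integer $n=\lceil(kh(k^3)/\eps)^{2/(d-1)}\rceil$ satisfies $n\le k^3$ and $n\|k\gamma\|^2\le2$. By \eqref{PsiK} and \eqref{Both},
$$n^{d/2}\Delta_n\ge c\,n^{(d-1)/2}/k\ge c\,h(n)/\eps,$$
with $c$ independent of $\eps$. Let $\eps\to0$ along a sequence.
\end{proof}

\section{Uniform asymptotics of the error.}\label{ScForm}

Here we prove Theorem \ref{ThForm}. Put
$$R_n(z)=\tau^{-1}\fn(z)\,\cS_n(\xi_n(z)),\qquad H=F_n-\cE_d-R_n,\qquad\eps_n=n^{-1/2}(\ln n)^{3/2}.$$
We show that a smoothed version of $H$ is small, and then that the jumps of $F_n$ and $R_n$ almost cancel.

\subsection{Fourier transforms.}
For $v\in\R^d$ let $\sigma(v)=\sqrt{v\cdot\Sigma v}$. Define
$$\omega_\ell=e^{-2\pi^2n\,\eta_\ell\cdot B\eta_\ell},\qquad s_\ell=\frac{2\pi\,\ell\cdot\Sigma b}{\sigma^2},\qquad\Gamma_\ell(s)=e^{-\frac n2\sigma(2\pi\ell-sb)^2}.$$
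The point $s_\ell b$ is the projection of $2\pi\ell$ on $\R b$ in the Euclidean norm $\sigma(\cdot)$. Since $\ell=kb-(\eta_\ell,0)$, the squared distance from $\ell$ to $\R b$ in this norm is $\eta_\ell\cdot B\eta_\ell$. Hence
$$\Gamma_\ell(s)=\omega_\ell\,e^{-\tau^2(s-s_\ell)^2/2}.$$
Poisson summation gives $\sum_mg_n(m-\xi')\,e(k(b\cdot\xi-\gamma\cdot m))=\sum_l\omega_\ell\,e(\ell\cdot\xi)$. The series $\sum_{k\ne0}e(kt)/(2\pi ik)$ converges boundedly to $\fs(t)$ off the integers. Therefore
\begin{equation}\label{SFourier}
\cS_n(\xi)=\sum_{k\ne0}\sum_l\frac{\omega_\ell}{2\pi ik}\,e(\ell\cdot\xi),
\end{equation}
where the symmetric partial sums in $k$ are bounded and converge unless $b\cdot\xi$ lies in a countable set. Write $\tilde f(s)=\tau\int f(z)e^{-i\tau sz}dz$. As $e(\ell\cdot\xi_n(z))=e(n\ell\cdot\bq)e^{i\tau s_\ell z}$, we obtain
\begin{equation}\label{HFourier}
\tilde H(s)=\frac{\phi^n(-s)-\hat\cE_d(-\tau s)}{is}-\sum_{\ell:\,k\ne0}\frac{e(n\ell\cdot\bq)}{2\pi ik}\,\Gamma_\ell(s).
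\end{equation}
For $\theta\in\R^d$ let $\Psi(\theta)=e^{-i\theta\cdot\bq}(p_0+\sum_{j=1}^dp_je^{i\theta_j})$. Then $\phi(s)=\Psi(sb)$, $\Psi(\theta-2\pi\ell)=e(\ell\cdot\bq)\Psi(\theta)$, and $\ln\Psi(\theta)=-\sigma(\theta)^2/2+O(|\theta|^3)$. Put $\delta_n=A\sqrt{(\ln n)/n}$ with a large constant $A$. It follows that
\begin{equation}\label{PhiLoc}
\phi^n(-s)=e(n\ell\cdot\bq)\,\Gamma_\ell(s)\,(1+O(\eps_n))\quad\text{if }|2\pi\ell-sb|=O(\delta_n).
\end{equation}
If $|2\pi\ell-sb|\le\delta_n$ then $|s-2\pi k|\le\delta_n$ and $|\eta_\ell|\le C_1\delta_n$, for some $C_1\ge1$. Let
$$\cA=\{\ell:\ k\ne0,\ |\eta_\ell|\le C_1\delta_n\}.$$
If $A$ is large, then for each $s$ the terms of \eqref{HFourier} with $|2\pi\ell-sb|>\delta_n$ add up to $O(n^{-10d})$. By \eqref{PsiDist} we also have $\phi^n(s)=O(n^{-10d})$ when $\dist(sb,2\pi\Z^d)>\delta_n$. Consequently, for $\delta\le|s|\le T:=n^{4d}$,
$$|\tilde H(s)|\le C\eps_n\sum_{\ell\in\cA,\ |k|\le T}\frac{\Gamma_\ell(s)}{|k|}+O(n^{-10d}).$$
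For $|s|\le\delta$ the sum in \eqref{HFourier} is exponentially small, and \eqref{Central} applies. Thus
\begin{equation}\label{HInt}
\int_{-T}^T|\tilde H(s)|\,ds\le\frac{C\eps_n}{\sqrt n}\sum_{\ell\in\cA,\ |k|\le T}\frac{\omega_\ell}{|k|}+Cn^{-(d+1)/2}.
\end{equation}

\subsection{The sum over resonances.}
For $\ell\in\cA$ we have $|2\pi\ell-s_\ell b|=O(\delta_n)$. So $|s_\ell|\sim2\pi|k|$ and, by \eqref{PhiLoc}, $|\phi(s_\ell)|^n\sim\omega_\ell$. Hence
\begin{equation}\label{OneTerm}
\omega_\ell/|k|\le C\rho(n)\quad\text{for }\ell\in\cA.
\end{equation}
Cover the ball $|\eta|\le C_1\delta_n$ by $O((\ln n)^{(d-1)/2})$ cubes of diameter $n^{-1/2}$. If $\ell_1\ne\ell_2$ and $\eta_{\ell_1},\eta_{\ell_2}$ lie in one cube, then $\ell_1-\ell_2\in\cA$ and $\omega_{\ell_1-\ell_2}\ge c$. By \eqref{OneTerm}, $|k_1-k_2|\ge c/\rho(n)$. In each cube, bound the terms with the smallest positive and the largest negative $k$ by \eqref{OneTerm}, and bound the others using this separation and $\omega_\ell\le1$. The cube then contributes $O(\rho(n)\ln n)$ to the sum in \eqref{HInt}. Using \eqref{Both} and $\Delta_n\ge cn^{-d/2}$, we get
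\begin{equation}\label{HSmall}
\int_{-T}^T|\tilde H(s)|\,ds\le C\eps_n(\ln n)^{(d+1)/2}\Delta_n.
\end{equation}

\subsection{Removing the smoothing.}
Let $\kappa$ be the Fej\'er kernel with $\int\kappa(z)e^{-i\tau sz}dz=(1-|s|/T)_+$. Then \eqref{HSmall} bounds $\sup|H\star\kappa|$. The mass of $\kappa$ outside $[-n^{-d},n^{-d}]$ is $O(n^{-3d})$, and $H$ is bounded. So $|H(z)-H\star\kappa(z)|$ is at most $O(n^{-3d})$ plus the variation of $H$ on $I=[z-n^{-d},z+n^{-d}]$.

Termwise differentiation of $\cS_n$ shows that the continuous part of $dH$ has bounded density. It contributes $O(n^{-d})$ to this variation.

Let $N\in\Z^d$ record how often $a_1,\dots,a_d$ occur among $X_1,\dots,X_n$, so that $S_n=b\cdot(N-n\bq)$. Let $G_n$ be the Gaussian density on $\R^d$ with mean $n\bq$ and covariance $n\Sigma$. The map $v\mapsto(v',b\cdot v)$ has determinant $1$. So conditioning $G_n$ on $b\cdot v$ gives
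$$G_n(v)=\tau^{-1}\fn(z)\,g_n(v'-\xi_n(z)')\quad\text{if }b\cdot(v-n\bq)=\tau z.$$
It also gives $\sigma^2\det B=\det\Sigma=p_0\cdots p_d$, which we record for later use. Since $\fs$ has unit jumps, the atomic part of $dH$ is
$$\sum_{m\in\Z^d}\big(\Prob(N=m)-G_n(m)\big)\,\delta_{b\cdot(m-n\bq)/\tau}.$$
By Stirling's formula, $G_n(m)=\Prob(N=m)(1+O(\eps_n))$ for $|m-n\bq|\le n\delta_n$. The remaining $m$ have total mass $O(n^{-10d})$ for both weights. So the jumps in $I$ contribute at most
$$C\eps_n\,\Prob(S_n/\tau\in I)+O(n^{-10d})\le C\eps_n(\Delta_n+n^{-d}).$$
Since $n^{-d}\le Cn^{-1/2}\Delta_n$, these bounds and \eqref{HSmall} prove Theorem \ref{ThForm}. \qed

\section{Equidistribution of lattices and characters.}\label{ScHom}

Let $\cL_n^0=\{\bw^0_\ell:\ell\in\Z^d\}$; this is the lattice used in \cite{DF}. Put
$$M=\sqrt2\,\pi B^{1/2},\qquad L_n=n^{(d-1)/2}\det M,\qquad\bw_\ell=(k/L_n,\ \sqrt nM\eta_\ell).$$
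The vectors $\bw_\ell$ form a unimodular lattice $\cL_n$. It is the image of $\cL_n^0$ under the matrix $\operatorname{diag}(1/\det M,M)$, which depends continuously on $\gamma$ and does not depend on $n$. For $\xi\in\R^d$ define a character of $\cL_n$ by $\chi_\xi(\bw_\ell)=\ell\cdot\xi$, and put $\cX_n=2\pi L_n\cS_n$. By \eqref{SFourier} and the formula for $\det B$,
\begin{equation}\label{RX}
\cX_n(\xi)=\sum_{\bw\in\cL_n,\ y\ne0}\frac{\sin2\pi\chi_\xi(\bw)}{y}e^{-|x|^2},\qquad R_n(z)=\frac{\Lambda e^{-z^2/2}}{n^{d/2}}\,\cX_n(\xi_n(z)),
\end{equation}
where the series is understood as in \eqref{SFourier}.

\begin{proposition}\label{PrEqui}
Let $\bp$ be fixed and let $\gamma$ have an absolutely continuous distribution. If $z\ne0$, or if $z=0$ and \eqref{Cond} holds, then the law of $(\cL_n,\chi_{\xi_n(z)})$ converges to $\mu$.
\end{proposition}

In \cite{DF} the character is equidistributed by varying the probabilities while the lattice stays fixed. This is not possible here, and we use Ratner's theorem instead. Step 2 below is of the kind found in \cite{EM,MS}.

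\begin{proof}
Define a character of $\cL_n^0$ by $\chi_n(\bw^0_\ell)=\ell\cdot\xi_n(z)$. It suffices to show that the law of $(\cL_n^0,\chi_n)$ tends to $\mu$ for every absolutely continuous $\bP$. Indeed, the convergence is then joint with $\gamma$, the limit is independent of $\gamma$, and $\mu$ is $SL_d(\R)$-invariant. By approximation in $L^1$ we may assume that $\bP$ is uniform on a cube $\cQ$, and that $(\Sigma b)_1\ne0$ on a slightly larger closed cube $\cQ'$.

Since expanding horospheres equidistribute, the law of $\cL^0_n$ tends to the Haar measure \cite[Theorem 5.8]{MS}. The fibers of $\M$ are compact, so the laws of $(\cL_n^0,\chi_n)$ are tight. Let $\nu$ be a limit point.

Note that $\Sigma b/\sigma=\nabla\sigma(b)$. By the Cauchy--Schwarz inequality, the smooth function $\tilde b\mapsto b\cdot\nabla\sigma(\tilde b)$ is maximal at $\tilde b=b$. Hence, uniformly on compact sets avoiding $0$,
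\begin{equation}\label{Crit}
b\cdot\nabla\sigma(\tilde b)=\sigma(b)+O(|\tilde b-b|^2).
\end{equation}

\emph{Step 1. Invariance.} The space $\M$ is a finite volume homogeneous space of $SL_d(\R)\ltimes(\R^d)^*$. Here $g\in SL_d(\R)$ sends $(\cL,\chi)$ to $(g\cL,\chi\circ g^{-1})$, and a linear functional acts by addition to $\chi$. Let $U$ be the group of maps $(y,x)\mapsto(y,x+yu)$, $u\in\R^{d-1}$.

Replacing $\gamma$ by $\gamma+un^{-d/2}$ applies this map to every $\bw_\ell^0=(y,x)$. Since $\ell=kb-(\eta_\ell,0)$, by \eqref{Crit} it changes $\ell\cdot\xi_n(z)$ by a linear function of $\bw^0_\ell$ of size
$$O\big(\sqrt n\,|k|\,n^{-d}+\sqrt n\,|\eta_\ell|\,n^{-d/2}\big)=O\big(n^{-d/2}(|y|+|x|)\big).$$
The same replacement changes $\bP$ by $o(1)$ in total variation. Hence $\nu$ is $U$-invariant.

\emph{Step 2. Ergodic components.} By Moore's theorem the Haar measure on lattices is $U$-ergodic, so almost every ergodic component of $\nu$ projects onto it. By Ratner's theorem \cite{Ra}, an ergodic $U$-invariant probability measure is the invariant measure on a closed orbit of a closed connected group $H\supset U$. In our case the image of $H$ in $SL_d(\R)$ has an orbit of full measure, so it is all of $SL_d(\R)$. Therefore $H\cap(\R^d)^*$ is $SL_d(\R)$-invariant, and so it is either $(\R^d)^*$ or $\{0\}$. In the first case the component is $\mu$.

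In the second case the Levi--Malcev theorem shows that $H$ is the conjugate of $SL_d(\R)$ by a functional $\lambda$. As $U\subset H$, this functional is $U$-invariant, that is, $\lambda=ty$. For $(\cL,\chi)$ in the orbit, the $SL_d(\R)$-orbit of $(\cL,\chi-ty)$ has finite volume. So $\chi-ty$ is fixed by a finite index subgroup of $\operatorname{Aut}\cL\cap SL_d(\R)\cong SL_d(\Z)$. Such a subgroup contains the $j$th powers of all elementary matrices for some $j\ge1$, whence $j(\chi-ty)=0$. It therefore suffices to show that for all integers $j,T\ge1$ the set
$$\cZ=\{(\cL,\chi):\ j\chi=ty\text{ on }\cL\text{ for some }|t|\le T\}$$
has $\nu(\cZ)=0$.

\emph{Step 3. Counting.} Fix a small $\eps>0$. Put $Y=\eps/T$, choose $R$ with $YR^{d-1}=2$, and let $\cB=\{|y|<Y,\ |x|_\infty<R\}$. By Minkowski's theorem every unimodular lattice has a non-zero vector in $\cB$. So $\cZ$ is contained in the open set $O$ of pairs for which $\|j\chi(\bw)\|<\eps$ for some non-zero $\bw\in\cL\cap\cB$.

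Suppose that $(\cL_n^0,\chi_n)\in O$, and let $\bw^0_\ell$ be such a vector. For large $n$ we have $k\ne0$, and by symmetry we may take $k>0$. Then $|\gamma-l/k|_\infty<R/(k\sqrt n)$, so $l/k\in\cQ'$. By \eqref{Crit},
$$\ell\cdot\xi_n(z)=f_n(\ell)+O(R^2/\sqrt n),\qquad\text{where }f_n(\ell)=n\ell\cdot\bq+z\sqrt n\,\sigma(\ell).$$
Hence $\|jf_n(\ell)\|<2\eps$. Note that $f_n$ does not depend on $\gamma$. For $i\ge0$ let
$$\cD_i=\left\{\ell:\ 2^{-i-1}\le\frac{k}{Yn^{(d-1)/2}}<2^{-i},\quad l/k\in\cQ'\right\},$$
and let $\pi_{i,n}$ be the proportion of $\ell\in\cD_i$ with $\|jf_n(\ell)\|<2\eps$. For each $\ell$ the condition on $\gamma$ has probability at most $C(R/(k\sqrt n))^{d-1}$. Summing over $\ell$, we get
$$\bP((\cL_n^0,\chi_n)\in O)\le CYR^{d-1}\sum_{i\ge0}2^{-i}\pi_{i,n},$$
where $C$ depends only on the cubes. We show below that $\pi_{i,n}\to4\eps$ for each $i$. Then $\nu(\cZ)\le\nu(O)\le C\eps$, and letting $\eps\to0$ completes the proof.

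\emph{Step 4. Exponential sums.} By Weyl's criterion we need, for fixed $i$ and each integer $j\ge1$,
$$\sum_{\ell\in\cD_i}e(jf_n(\ell))=o(n^{d(d-1)/2}).$$
The set $\cD_i$ consists of the integer points in a convex set of diameter $O(n^{(d-1)/2})$. If $z=0$, we sum geometric progressions along the coordinate in which $jn\bq$ is farthest from an integer. This gives $O(n^{(d-1)^2/2}/\|jn\bq\|)$, which suffices by \eqref{Cond}.

Let $z\ne0$. As $\sigma(\cdot)^2$ is quadratic, $\partial_1^3\sigma=-3\,\partial_1\sigma\,\partial_1^2\sigma/\sigma$. For $\gamma\in\cQ'$ we have $\partial_1\sigma(b)\ne0$ by the choice of $\cQ'$, and $\partial_1^2\sigma(b)>0$ because $b$ is not parallel to the first axis. By homogeneity, $|\partial_1^3f_n|\asymp\lambda:=\sqrt n/k^2$ on the convex set. We now use van der Corput's test \cite[Theorem 5.11]{Ti}: if $|f'''|\asymp\lambda$ on an interval of length $N\ge1$, then the sum of $e(f)$ over its integer points is $O(N\lambda^{1/6}+N^{1/2}\lambda^{-1/6})$. Here $N=O(k)$ and $k\asymp n^{(d-1)/2}$. So each sum over $l_1$ is $O(kn^{-1/12})$, which suffices.
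\end{proof}

\section{Limit laws.}\label{ScLaw}

By approximation in total variation, we may assume that $\bP$ has a bounded compactly supported density. The constants in this section are uniform on its support, except for those coming from Theorems \ref{ThTwo} and \ref{ThForm}.

\subsection{Fej\'er means.}
For $T\ge1$ and $S>0$ define
$$\cX^T(\cL,\chi)=\sum_{\bw\in\cL,\ 0<|y|<T}\left(1-\frac{|y|}T\right)\frac{\sin2\pi\chi(\bw)}{y}\,e^{-|x|^2},\qquad\cK^T(\cL)=\max_\chi|\cX^T(\cL,\chi)|,$$
$$\cK^{T,S}(\cL)=\min_\chi\max_{|t|\le S}|\cX^T(\cL,\chi+ty)|,\qquad W(\cL)=\sup_{\bw\in\cL,\ y\ne0}\frac{e^{-|x|^2}}{|y|}.$$
Siegel's formula \cite{Si} states that the Haar mean of $\sum_{\bw\in\cL\setminus\{0\}}f(\bw)$ equals $\int f$. It shows that almost every $\cL$ has no non-zero vector with $y=0$. Applied to $\min(1,e^{-2|x|^2}/y^2)$ and to $\min(1,e^{-|x|^2}/|y|)\mathbf 1_{|y|<T}$, it shows that for almost every $\cL$ the series for $\cX$ converges in $L^2(d\chi)$ and the series for $\cX^T$ converges absolutely.

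For such $\cL$ we have $\cX^T\to\cX$ in $L^2(d\chi)$. Also $\cX^T$ is the average of the translates $\cX(\cL,\chi+ty)$ against the kernel $\kappa_T(t)=\sin^2(\pi Tt)/(\pi^2Tt^2)$. Hence $\cK^T\le\cK\le\liminf_T\cK^T$. By Kronecker's theorem the flow $\chi\mapsto\chi+ty$ is minimal. Thus, almost surely,
\begin{equation}\label{KLim}
\lim_{S\to\infty}\cK^{T,S}=\cK^T,\qquad\lim_{T\to\infty}\cK^T=\cK\in[0,\infty].
\end{equation}

\begin{lemma}\label{LmCont}
The variables $\cK^T(\cL_n)$, $\cK^{T,S}(\cL_n)$, $W(\cL_n)$ converge jointly in law to $\cK^T$, $\cK^{T,S}$, $W$. Under the assumptions of Proposition \ref{PrEqui}, $\cX^T(\cL_n,\chi_{\xi_n(z)}+ty)\Rightarrow\cX^T$ for each fixed $t$.
\end{lemma}

\begin{proof}
In $W$ the vectors with $|y|\ge T$ give at most $1/T$, so they can be cut off continuously. In all four expressions insert a continuous compactly supported cutoff in $x$, equal to $1$ for $|x|\le R$. The resulting functions are continuous at every lattice having no non-zero vector with $y=0$. So they converge in law by Proposition \ref{PrEqui} (for the first three take any $z\ne0$), and $\mu$ is invariant under $\chi\mapsto\chi+ty$.

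The cutoff in $x$ changes each expression by at most
$$\Theta=\sum_{0<|y|<T,\ |x|\ge R}e^{-|x|^2}/|y|.$$
We have $\min(1,\Theta)\le\sum_{y\ne0}f_R(\bw)$, where $f_R=\min(1,e^{-R^2/2-|x|^2/2}/|y|)\mathbf 1_{|y|<T}$. The mean of this sum is $O(\int f_R)$, by Lemma \ref{LmMean} for $\cL_n$ and by Siegel's formula for the Haar measure. Finally, $\int f_R\to0$ as $R\to\infty$.
\end{proof}

The following version of Esseen's smoothing argument relates $\cX_n$ to its Fej\'er means. Let $\cK_n=\sup_\xi|\cX_n(\xi)|$, which is finite because $\fs$ is bounded.

\begin{lemma}\label{LmSand}
Let $h=T^{-1/2}$ and $E_{n,T}=Ch(1+\cK_n)$, with a suitable $C$. For all $\xi$,
\begin{equation}\label{Sand}
\cX^T(\cL_n,\chi_\xi-hy)-E_{n,T}\le\cX_n(\xi)\le\cX^T(\cL_n,\chi_\xi+hy)+E_{n,T}.
\end{equation}
Moreover, $\cK^T(\cL_n)\le\cK_n$, and the sequence $\cK_n$ is tight.
\end{lemma}

\begin{proof}
Put $f(t)=\cX_n(\xi+t\be_d/L_n)$, where $\be_d$ is the last basis vector. By \eqref{RX},
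\begin{equation}\label{Conv}
f\star\kappa_T(t)=\cX^T(\cL_n,\chi_\xi+ty).
\end{equation}
This gives $\cK^T(\cL_n)\le\cK_n$. Since $\fs(t)+t$ is non-decreasing and $\sum_mg_n(m-\xi')\le C$, the function $f(t)+Ct$ is non-decreasing. The mass of $\kappa_T$ outside $[-h,h]$ is at most $1/(Th)=h$. Therefore
$$f\star\kappa_T(h)\ge f(0)-2Ch-2h\cK_n,\qquad f\star\kappa_T(-h)\le f(0)+2Ch+2h\cK_n,$$
which is \eqref{Sand}. For a large fixed $T$, \eqref{Sand} gives $\cK_n\le2\cK^T(\cL_n)+1$. So tightness follows from Lemma \ref{LmCont}.
\end{proof}

In particular, $E_{n,T}\to0$ in probability as $T\to\infty$, uniformly in $n$. Also the variables $\cK^T$ are tight uniformly in $T$, so $\cK<\infty$ almost surely by \eqref{KLim}.

\subsection{Proof of Theorem \ref{ThSup}.}
Let $Z_n=\sup_ze^{-z^2/2}|\cX_n(\xi_n(z))|$. By Theorem \ref{ThForm} and \eqref{RX}, for each $\gamma$ we have $n^{d/2}\Delta_n/\Lambda=(1+o(1))Z_n$. By \eqref{Sand},
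$$Z_n\le\cK^T(\cL_n)+E_{n,T}.$$
For the lower bound let $|t|\le S+1$ and $z=t/(\tau L_n)$. The points $\xi_n(z)$ and $n\bq+t\be_d/L_n$ have the same scalar product with $b$, and their first $d-1$ coordinates differ by $O(|t|/L_n)$. Uniformly in $v\in\R^{d-1}$ and $|u|\le1$,
\begin{equation}\label{Shift}
\sum_m|g_n(m-v-u)-g_n(m-v)|\le C|u|/\sqrt n.
\end{equation}
So the values of $\cX_n$ at these two points differ by $O(|t|/\sqrt n)$. Now apply \eqref{Conv} with $\xi=n\bq$, and note that $z\to0$. This gives
\begin{equation}\label{ZLow}
Z_n\ge\cK^{T,S}(\cL_n)-E_{n,T}-o(1),
\end{equation}
where $o(1)$ tends to $0$ in probability. Letting $n$, then $S$, then $T$ tend to infinity, and using Lemma \ref{LmCont} and \eqref{KLim}, we obtain $Z_n\Rightarrow\cK$.

It remains to estimate the tail. There are constants $c,C$ for which the upper bound in \eqref{Both} holds for all $n$ and all $\gamma$ in a bounded set of positive measure. Taking $\bP$ uniform on this set, we deduce from \eqref{VTail} that $\mu(\cK>u)\le C/u$.

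In the other direction, the Fourier coefficient of $\cX(\cL,\cdot)$ at $\bw$ has modulus $e^{-|x|^2}/|y|$, so $\cK\ge\int|\cX|\,d\chi\ge W$. A unimodular diagonal matrix maps $\{|y|\le\eps,\ |x|\le1\}$ onto a set containing the ball of radius $\eps^{1/d}$. The lattices having a non-zero vector in this ball have measure $\asymp\eps$ \cite[Proposition 7.1]{KM}. Hence $\mu(W>u)\ge c/u$, which completes the proof. \qed

The last argument also shows that
\begin{equation}\label{InfMean}
\int|\cX|\,d\mu=\infty.
\end{equation}

\subsection{Proof of Theorem \ref{ThPoint}(a).}
Since $n^{d/2}\Delta_n$ is tight, Theorem \ref{ThForm} and \eqref{RX} show that the left side of \eqref{Point} differs from $\cX_n(\xi_n(z))$ by a quantity tending to $0$ in probability. By \eqref{Sand} and Lemma \ref{LmCont}, up to the error $E_{n,T}$ the variable $\cX_n(\xi_n(z))$ lies between two variables which both converge in law to $\cX^T$. As $T\to\infty$, we have $\cX^T\to\cX$ in $\mu$-measure. The result follows. \qed

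\section{Sharpness.}\label{ScSharp}

\begin{proof}[Proof of Theorem \ref{ThPoint}(b)]
If $n^{(d-1)/2}\|n\bq\|\to\infty$, then replacing $n$ by $jn$ gives \eqref{Cond}, and part (a) applies.

Otherwise, along a subsequence $n\bq\equiv\xi$ modulo $\Z^d$ with $|\xi|=O(n^{-(d-1)/2})$. Put $t=b\cdot\xi$, so that $|t|\le t_0:=Cn^{-(d-1)/2}$. The function $\cS_n$ is $\Z^d$-periodic. By \eqref{Shift} and the symmetry $m\mapsto-m$,
$$\cS_n(n\bq)=\frac12\sum_mg_n(m)\big[\fs(t-\gamma\cdot m)+\fs(t+\gamma\cdot m)\big]+O(t_0).$$
The bracket equals $-2t$ unless $\|\gamma\cdot m\|\le t_0$. For $m\ne0$ the latter event has probability $O(t_0)$. Also $g_n(m)\le Cn^{-(d-1)/2}e^{-c|m|^2/n}$. Hence $\bE|\cS_n(n\bq)|=O(t_0)$, that is, $\bE|\cX_n(\xi_n(0))|=O(1)$ along the subsequence. If \eqref{Point} held, Fatou's lemma would contradict \eqref{InfMean}.
\end{proof}

Finally, we determine the admissible constants in Theorem \ref{ThTwo} for finitely supported distributions.

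\begin{proposition}\label{PrLoss}
$(a)$ If $X$ has finitely many atoms, then Theorem \ref{ThTwo} holds with $\rho(\theta n)$ in place of $\rho(n/6)$, for every $\theta\in(0,1)$.

$(b)$ Let $d=2$ and fix $\bp$. For almost every $\gamma$, $\limsup_{n\to\infty}\sqrt n\,\Delta_n/\rho(n)=\infty$.
\end{proposition}

For $d=2$, Dirichlet's theorem and \eqref{PsiK} give $\rho(n)\ge cn^{-1/2}$. So (b) shows that Theorem \ref{ThTwo} with $r=2$ fails for $\theta=1$.

\begin{proof}
(a) We need \eqref{ResSum} for non-lattice $X$, with $1/T=\rho(\theta n)+n^{-r}$. For $s\in\cR$ put $v(s)=\sqrt n(sb-2\pi\ell)$, where $2\pi\ell$ is a point of $2\pi\Z^d$ nearest to $sb$. If $s\ne s'$ and $v(s),v(s')$ lie in the same unit cube, then $\psi(s-s')\le C/n$ by \eqref{PsiDist}. As in Section \ref{ScGen}, it follows that $|s-s'|\ge cT$. So each unit cube receives a bounded number of points of $\cR$. Moreover,
$$|\phi(s)|^n/s\le|\phi(s)|^{(1-\theta)n}\rho(\theta n)\le e^{-c(1-\theta)|v(s)|^2}/T.$$
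Summing over the cubes gives \eqref{ResSum}.

(b) By \eqref{PhiLoc} and the bound $\Gamma_\ell\le\omega_\ell$, we have $\rho(n)\le CW(\cL_n)/L_n+O(n^{-10d})$. If (b) fails, there are a constant $C$ and a bounded set of positive measure on which $Z_n\le CW(\cL_n)+o(1)$. Take $\bP$ uniform on this set. Then \eqref{ZLow}, Lemma \ref{LmCont} and \eqref{KLim} give $\cK\le CW$ almost surely. By Parseval's identity,
\begin{equation}\label{Pars}
\sum_{\bw\in\cL\setminus\{0\}}\frac{e^{-2x^2}}{y^2}\le C^2W(\cL)^2\quad\text{for almost every }\cL.
\end{equation}
We show that this is false. Choose an irrational $\vartheta$ whose continued fraction denominators satisfy $Q_{j+1}\asymp e^{Q_j^2}$, and let $\cL_*=\{(k+\vartheta l,l):k,l\in\Z\}$. We have $\|Q_j\vartheta\|\asymp e^{-Q_j^2}$, and $\|l\vartheta\|\ge\|Q_j\vartheta\|$ for $0<|l|<Q_{j+1}$. Hence the ratio $e^{-x^2}/|y|$ is bounded on $\cL_*\setminus\{0\}$, and for each $j$ it is at least $c$ at some vector with $x=Q_j$.

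Take $J$ large and put $R=2Q_J$, $\eps=e^{-Q_J^2}/R^2$. Let $g\in SL_2(\R)$ be within $\eps$ of the identity. The non-zero vectors of $\cL_*$ of length at most $2R$ have $|y|\ge ce^{-Q_J^2}$, and $g$ moves them by at most $2R\eps$. So their ratios change by a bounded factor. Thus $g\cL_*$ has $J$ vectors with ratio at least $c$, and all its non-zero vectors with $|x|\le R$ have bounded ratio. The constants do not depend on $J$.

The lattices $g\cL_*$ form a set of measure $\asymp\eps^3$. By Siegel's formula, the lattices having a vector with $|x|>R$ and $|y|<e^{-x^2}$ have measure $O(e^{-R^2})=o(\eps^3)$. So on a set of positive measure $W$ is bounded independently of $J$, while the sum in \eqref{Pars} is at least $cJ$. For large $J$ this contradicts \eqref{Pars}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} J. Angst, G. Poly, \emph{A weak Cram\'er condition and application to Edgeworth expansions}, Electron. J. Probab. 22 (2017), no. 59.
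\bibitem{BB} I. Berkes, B. Borda, \emph{Random walks on the circle and Diophantine approximation}, arXiv:2204.00274.
\bibitem{BR} P. J. Bickel, J. Robinson, \emph{Edgeworth expansions and smoothness}, Ann. Probab. 10 (1982), 500--503.
\bibitem{Bo} S. G. Bobkov, \emph{Central limit theorem and Diophantine approximations}, J. Theoret. Probab. 31 (2018), 2390--2411.
\bibitem{DH} G. Decrouez, P. Hall, \emph{Normal approximation and smoothness for sums of means of lattice-valued random variables}, arXiv:1309.7752.
\bibitem{DF} D. Dolgopyat, K. Fernando, \emph{An error term in the Central Limit Theorem for sums of discrete random variables}, Int. Math. Res. Not. (2023).
\bibitem{EM} N. Elkies, C. McMullen, \emph{Gaps in $\sqrt n$ mod 1 and ergodic theory}, Duke Math. J. 123 (2004), 95--139.
\bibitem{Es} C.-G. Esseen, \emph{Fourier analysis of distribution functions}, Acta Math. 77 (1945), 1--125.
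\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Ha} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.
\bibitem{HS} D. Hensley, F. E. Su, \emph{Random walks with badly approximable numbers}, arXiv:math/0102206.
\bibitem{KM} D. Kleinbock, G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999), 451--494.
\bibitem{MS} J. Marklof, A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. 172 (2010), 1949--2033.
\bibitem{Ra} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. 134 (1991), 545--607.
\bibitem{Sc} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math. 785, Springer, 1980.
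\bibitem{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945), 340--347.
\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.
\end{thebibliography}

\end{document}
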